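\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand\del{\partial}
\newcommand\delu{\underline\partial}
\newcommand\eps{\epsilon}
\newcommand\RR{\mathbb R}
\newcommand\Hcal{\mathcal H}
\newcommand\Kcal{\mathcal K}
\newcommand\Ccal{\mathcal C}
\newcommand\Scal{\mathcal S}
\newcommand\Ecal{\mathcal E}
\newcommand\Ical{\mathcal I}
\newcommand\Ocal{\mathcal O}
\newcommand\Qcal{\mathcal Q}
\newcommand\Ebf{\mathbf E}
\newcommand\EKG{E_{\mathrm{KG}}}
\newcommand\EW{E_{\mathrm W}}
\newcommand\LapH{\Delta_{\mathbb H}}
\newcommand\step[2]{\medskip\noindent #1.~{\bf #2.}}

\begin{document}

\title{Sharp growth of the hyperboloidal energies\\
for a wave-Klein-Gordon model}
\author{Claude}
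\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the growth of the hyperboloidal energies of small, compactly
supported solutions to the wave-Klein-Gordon model of LeFloch--Ma and Wang,
for data in $H^{N+1}\times H^N$ with $N\ge3$. The fractional conformal
energy of the wave component with exponent $a\le1/2$ is uniformly bounded,
top order included, and for $a>1/2$ it grows like $s^{a-1/2}$. Below top
order, the Klein-Gordon energy with $k$ boosts grows like $(\log s)^k$.
Apart from explicit degenerate choices of the coefficients, these rates are
attained by every solution whose Klein-Gordon component is nonzero. At top
order the logarithmic bound persists if the quasilinear term is null.
Otherwise we prove the bound $s^{C\eps}$ and construct solutions of size
$\eps$ with growth of this type.
\end{abstract}

\section{Introduction}

\paragraph{Aim of this paper.}
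Global solutions to coupled wave and Klein-Gordon equations are usually
constructed by letting their energies grow like a small power of time. For a
standard model, we decide which part of this growth really occurs. We use
the hyperboloids $\Hcal_s=\{t=\sqrt{s^2+r^2}\}$, with $r=|x|$, in Minkowski
space $(\RR^{3+1},\eta)$, where $\eta=\mathrm{diag}(-1,1,1,1)$.

\paragraph{The system of interest.}
With $\Box=-\del_t^2+\Delta_x$, the equations are
\begin{equation}\label{main}
-\Box u=F:=P^{\alpha\beta}\del_\alpha v\del_\beta v+Rv^2,
\qquad
-\Box v+c^2v=uH^{\alpha\beta}\del_\alpha\del_\beta v .
\end{equation}
The coefficients are real constants, $c>0$, and there is no loss in taking
$P,H$ symmetric. The data are posed on a fixed hyperboloid with $s_0>1$:
\begin{equation}\label{data}
(u,\del_tu,v,\del_tv)|_{\Hcal_{s_0}}=(u_0,u_1,v_0,v_1).
\end{equation}

\paragraph{The Einstein equations and earlier work.}
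LeFloch and Ma \cite{LM1} and Wang \cite{Wang} derived \eqref{main} from the
Einstein-Klein-Gordon system, with $u$ standing for the metric perturbation.
In \cite{LM1} the Klein-Gordon energy with $k$ boosts is bounded at high
order by $s^{1/2+k\delta}$. LeFloch, Oliver and Tsutsumi \cite{LOT}, whose
paper is our starting point, introduced a scale of weighted energies
$\EW^a$, $0\le a\le1$. For $N\ge8$ and $a=1/2$ they state the bounds
$s^{\max(k,1)\delta}$ for $u$ and $s^{k\delta}$ for $v$.

Data without compact support, which we do not treat, are covered in
\cite{IP,LM2}. Ionescu and Pausader \cite{IP} bound the energies by
$(1+t)^{\delta}$ and prove modified scattering; wave operators are
constructed in \cite{Ouyang}. Closest to our analysis is the work of Chen
and Lindblad \cite{CL}. They show that $u$ has a self-similar $1/t$ profile,
generated by the non-oscillating part of $F$, which shifts the phase of $v$
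logarithmically. For the Einstein-Klein-Gordon system, Ma, Wu and Zhang
\cite{MWZ} prove by a positivity argument that the analogous profile is
nonzero unless the scalar field vanishes. Uniform energy bounds for other
models are found in \cite{DLL,DLW,Zhao}, and growth at infinity for pure
wave equations in \cite{Alinhac,DMMY}. To our knowledge, neither the
top-order boundedness of $\EW^{1/2}$ nor the sharp Klein-Gordon rates were
known for \eqref{main}.

\paragraph{Ingredients of the proof.}
We use the hyperboloidal method and its differential equation along rays
\cite{Klainerman,LM1}, the conformal energy of Ma and Huang \cite{MH}, and
the scaling multiplier (cf.~\cite{LOT}), viewed on hyperbolic space as in
\cite{Tataru}. The splitting of $F$ at low order is the mechanism of
\cite{CL}. Two further steps let us exploit it at top order. First, the
Klein-Gordon field admits one more boost than its energy controls. To show
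this we write the boosted field as a divergence of finite-energy solutions,
adapting a classical device (cf.~\cite{Katayama}). Second, averaging over
intervals of length $s^{1/2}$ replaces the wave source by a stationary one.
The lower bounds rely on a rigidity argument, which needs no sign condition
on $F$, and on wave packets concentrated near a light cone.

\paragraph{Notation and outline.}
Greek indices run from $0$ to $3$ and Latin indices from $1$ to $3$. We write
$A\lesssim B$ for $A\le CB$, with $C$ independent of time and of the size
$\eps$ of the data. The theorems are stated in Section~\ref{s2}.
Section~\ref{s3} contains the linear tools. The additional boost is obtained
in Section~\ref{s4} and the conformal estimates in Section~\ref{s5}. We
complete the upper bounds in Section~\ref{s6} and prove their optimality in
Section~\ref{s7}. Four auxiliary lemmas are proved in Appendix~\ref{app}.

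\section{Statement of the main results}\label{s2}

\subsection{The hyperboloidal foliation}

\paragraph{The domain.}
Set $\Kcal=\{r<t-1\}$, $s=\sqrt{t^2-r^2}$, $\gamma=t/s$ and $q=t-r$. In
$\Kcal$ we have
\[
1\le\gamma\le s,\qquad 1\le q\le s/\gamma .
\]

\paragraph{Vector fields.}
The boosts are $L_i=t\del_i+x^i\del_t$, and $\delu_i=t^{-1}L_i$. We write
$Z^K$ for a product, in any order, of $|K|$ fields among the $\del_\alpha$
and $L_i$. Its {\sl rank} is the number of boosts it contains. Products of
boosts alone are written $L^J$, and products of translations $\del^I$. Since
$[L_i,\del_\alpha]$ is a constant combination of translations, any $Z^K$
containing a translation is a combination of operators $\del_\alpha Z^{K'}$
with $|K'|<|K|$ and no larger rank.

\subsection{Functional spaces of interest}

\paragraph{Energy norms.}
Let $\|f\|$ be the norm of $L^2(\Hcal_s,dx)$ and
$\|f\|_n=\sum_{|J|\le n}\|L^Jf\|$. With $\tau_\pm=(1+(t\pm r)^2)^{1/2}$, the
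energies of \cite{LOT} are
\begin{align*}
\|\psi\|_{\EKG}&=\|\gamma^{-1}\del_t\psi\|+\|\delu\psi\|+\|\psi\|,\\
\|\phi\|_{\EW^a}&=
\big\|\big(1+a\tau_+^a(\tau_-/\tau_+)^{\max(a,1/2)}\big)
\gamma^{-1}\del_t\phi\big\|
+\|s^a\delu\phi\|+a\|s^at^{-1}\phi\|.
\end{align*}
Both control the $L^2$ norm of $\gamma^{-1}$ times the full gradient.

\paragraph{Initial data.}
We say that \eqref{data} are {\sl data of size $\eps$} if they are compactly
supported in $\Hcal_{s_0}\cap\Kcal$ and, as functions of $x$,
\[
\|u_0\|_{H^{N+1}}+\|u_1\|_{H^N}+\|v_0\|_{H^{N+1}}+\|v_1\|_{H^N}\le\eps .
\]
The set $\Hcal_{s_0}\cap\Kcal$ is bounded. For such data this condition is
therefore equivalent, up to a constant, to the smallness assumption of
\cite{LOT}, whatever the value of $a$.

\subsection{Existence theory and growth of the energies}

Put $\kappa=0$ if $c^2P=R\eta$, and $\kappa=1$ otherwise.

\begin{theorem}[Energy bounds]\label{T1}
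Let $N\ge3$. There exist $\eps_0,C>0$, depending on $N$, $s_0$ and the
coefficients, such that all data of size $\eps\le\eps_0$ generate a global
solution of \eqref{main}--\eqref{data}. For $s\ge s_0$, $a\in[0,1]$ and
$Z^K$ of rank $k$, it satisfies
\begin{align}
\|Z^Ku\|_{\EW^a}&\le C\eps\,s^{\max(a-1/2,0)},&&|K|\le N,\label{b1}\\
\|Z^Kv\|_{\EKG}&\le C\eps\,(1+\kappa\eps^2\log s)^k,&&|K|\le N-1,\label{b2}\\
\|Z^Kv\|_{\EKG}&\le C\eps\,s^{C\eps},&&|K|\le N.\label{b3}
\end{align}
If $H$ is a multiple of $\eta$, then \eqref{b2} also holds for $|K|=N$.
In all cases,
\begin{equation}\label{b4}
t\,|Z^Ku|\le C\eps\quad(|K|\le N-2),\qquad
t^{3/2}|\del^Iv|\le C\eps\quad(|I|\le N-3).
\end{equation}
\end{theorem}

When $H=0$ the field $v$ is free and its energies are conserved. Outside
this case and the case $\kappa=0$, the growth in \eqref{b1} and \eqref{b2}
always occurs.

\begin{theorem}[Lower bounds for every solution]\label{T2}
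Assume $\kappa=1$, and let $(u,v)$ be any solution given by
Theorem~\ref{T1} with $v\not\equiv0$. Then
\[
\liminf_{s\to\infty}s^{1/2-a}\|u\|_{\EW^a}>0,\qquad a\in[1/2,1].
\]
If moreover $H\ne0$, then
\[
\liminf_{s\to\infty}\,(\log s)^{-k}\sum_{|J|\le k}\|L^Jv\|_{\EKG}>0,
\qquad 1\le k\le N.
\]
\end{theorem}

\begin{theorem}[Power growth at top order]\label{T3}
Assume that $H$ is not a multiple of $\eta$. There is $c_1>0$ such that, for
every $\eps\in(0,\eps_0]$, some data of size $\eps$ generate a solution with
\[
\limsup_{s\to\infty}s^{-c_1\eps}\|\del_t^Nv\|_{\EKG}=\infty .
\]
\end{theorem}

\begin{remark}\rm
Two bounds printed in the arXiv version of \cite[Theorem~2.1]{LOT} need to
be corrected. For $a>1/2$, the bound $s^{(a+1/2)\delta}$ on
$\|u\|_{\EW^a}$ is incompatible with Theorem~\ref{T2} when $\delta$ is
small. For $a\ge1/2$, the uniform bound on $\|\del^Iv\|_{\EKG}$ with $|I|=N$
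is incompatible with Theorem~\ref{T3}. Our proofs use no result from that
paper.
\end{remark}

\section{Multiplier identities in self-similar coordinates}\label{s3}

In this section all functions vanish outside $\Kcal$ and near its boundary.

\subsection{Sobolev and Klein-Gordon estimates}

The next two lemmas are standard; short proofs are given in
Appendix~\ref{app}. Since $|L^J\gamma^b|\lesssim\gamma^b$, powers of
$\gamma$ may be placed on either side of the boosts in $\|\cdot\|_n$.

\begin{lemma}[Sobolev inequalities]\label{Lsob}
For integers $i,j\ge0$ with $i+j\ge2$, one has on $\Hcal_s$
\begin{align}
t^{3/2}|f|&\lesssim\|f\|_2,&
s^{3}\gamma^2|f|^2&\lesssim\|f\|_1\|\gamma^{-1}f\|_2,\label{sob}\\
\|\gamma^{1/2}f_1f_2\|&\lesssim s^{-3/2}\|\gamma^{-1}f_1\|_i\|f_2\|_j,&
\|f_1f_2\|&\lesssim s^{-1}\|\gamma^{-1}f_1\|_i\|\gamma^{-1}f_2\|_j .
\label{prod}
\end{align}
\end{lemma}

Set $g^{\alpha\beta}=\eta^{\alpha\beta}+uH^{\alpha\beta}$ and
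$\Qcal=-g^{\alpha\beta}\del_\alpha\del_\beta+c^2$, so that $\Qcal v=0$.

\begin{lemma}[Klein-Gordon energy]\label{LKG}
Suppose that $\gamma^2|u|$ is sufficiently small. There is an energy
$\Ebf[\psi]$, equivalent to $\|\psi\|_{\EKG}$ with constants depending only
on $c$, such that
\begin{equation}\label{en}
\Big|\frac d{ds}\Ebf[\psi]\Big|\lesssim
\|\Qcal\psi\|+\big\||\del u||\del\psi|\big\| .
\end{equation}
Moreover,
\begin{equation}\label{trade}
|g^{\alpha\beta}\del_\alpha\del_\beta\psi|\lesssim
\gamma^{-2}\sum_{|K|\le1}|\del Z^K\psi| .
\end{equation}
\end{lemma}

By the Leibniz rule, $\Qcal Z^Kv$ is a constant combination of terms
\begin{equation}\label{comm}
Z^{K_1}u\;\del_\alpha\del_\beta Z^{K_2}v,\qquad
|K_1|+|K_2|\le|K|,\quad|K_2|<|K|,
\end{equation}
where $K_1,K_2$ are disjoint subwords of $K$. Unless $K_1$ contains a
translation, the rank of $K_2$ is less than that of $K$.

\subsection{Two multipliers for the wave equation}

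We use the coordinates $(s,z)$ with $z=x/s$. The derivative $\del_s$ is
taken at fixed $z$, and we set $D=s\del_s$ and $Y=z\cdot\nabla_z$. Then
\[
\gamma=\sqrt{1+|z|^2},\quad dx=s^3dz,\quad L_i=\gamma\del_{z^i},\quad
\del_s=\gamma\del_t+z^i\del_i .
\]
With $\nu=(\gamma,-z)$, $T_0=-\gamma Y$ and $T_i=\del_{z^i}+z^iY$, we have
\begin{equation}\label{coord}
\del_\alpha=\nu_\alpha\del_s+s^{-1}T_\alpha,\qquad
-\Box=\del_s^2+3s^{-1}\del_s-s^{-2}\LapH .
\end{equation}
Here $\LapH=\Delta_z+Y^2+2Y$ is the Laplacian of hyperbolic space
$\mathbb H^3$, whose volume form is $dz/\gamma$. The bracket
$\langle\cdot,\cdot\rangle$ is the scalar product of $L^2_z=L^2(\RR^3,dz)$.

To a function $\phi$ we associate
\[
\Phi=s\phi,\qquad G=-s^3\Box\phi,\qquad X=(D+Y+1)\Phi .
\]
By \eqref{coord},
\begin{equation}\label{waveH}
G=D^2\Phi-(\LapH+1)\Phi=(D-Y-1)X-\Delta_z\Phi .
\end{equation}
The conformal and scaling energies are
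\[
\Ccal[\phi]^2=\|X\|_{L^2_z}^2+\|\nabla_z\Phi\|_{L^2_z}^2,\qquad
\Scal[\phi]^2=\int_{\mathbb H^3}
\big(|D\Phi|^2+|\nabla_{\mathbb H}\Phi|^2-\Phi^2\big)\frac{dz}\gamma .
\]
The first is the energy of \cite{MH} divided by $s$. Hardy's inequality and
the spectral bound $-\LapH\ge1$ give
\begin{equation}\label{coer}
\|\gamma^{-1}\Phi\|_{L^2_z}+\|\gamma^{-1}D\Phi\|_{L^2_z}\lesssim\Ccal[\phi],
\qquad
\|\gamma^{-1/2}D\Phi\|_{L^2_z}\le\Scal[\phi].
\end{equation}

\begin{lemma}[Multiplier identities]\label{Lmult}
One has
\begin{equation}\label{mult}
\del_s\big(s\,\Ccal[\phi]^2\big)=2\langle G,X\rangle,\qquad
\del_s\Scal[\phi]^2=2s^{-1}\langle G,\gamma^{-1}D\Phi\rangle .
\end{equation}
For $a\in[0,1]$,
\begin{equation}\label{combine}
\|\phi\|_{\EW^a}\lesssim s^{\max(a-1/2,0)}\big(\Ccal[\phi]+\Scal[\phi]\big).
\end{equation}
\end{lemma}

\begin{proof}
Multiply the two forms of \eqref{waveH} by $\gamma^{-1}D\Phi$ and $X$
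respectively, and use $\langle Yf,f\rangle=-\frac32\|f\|^2_{L^2_z}$ and
$\nabla_zY=(Y+1)\nabla_z$. This gives \eqref{mult}.

The last two terms of $\|\phi\|_{\EW^a}$ are bounded by
$s^{a-1/2}(\|\nabla_z\Phi\|_{L^2_z}+\|\gamma^{-1}\Phi\|_{L^2_z})$. In the
first term the weight is $\lesssim(s/\gamma)^{\max(a,1/2)}$, while
$\gamma^{-1}\del_t\phi=s^{-2}(2D\Phi-X)$. Now \eqref{combine} follows from
\eqref{coer}.
\end{proof}

\subsection{Pointwise decay from the conformal energy}

Set $\Ccal_N=\sum_{|K|\le N}\Ccal[Z^Ku]$. From \eqref{coer} and \eqref{sob},
\begin{equation}\label{CN}
\|\gamma^{-1}Z^Ku\|_{N+1-|K|}\lesssim s^{1/2}\Ccal_N\quad(|K|\le N),\qquad
|Z^Ku|\lesssim s^{-1}\Ccal_N\quad(|K|\le N-1).
\end{equation}
We improve the second bound by integrating along the conformal multiplier,
in the spirit of \cite{Ma}.

\begin{lemma}\label{Lray}
Suppose that $\Ccal_N(s)\le b_1s^{\mu_1}+b_2s^{\mu_2}$ on $[s_0,s_1]$, with
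$b_i\ge0$ and $|\mu_i|\le1/4$. Then, for $|K|\le N-2$,
\[
t\,|Z^Ku|\lesssim b_1(s/\gamma)^{\mu_1}+b_2(s/\gamma)^{\mu_2}.
\]
\end{lemma}

\begin{proof}
Take $\phi=Z^Ku$, so that $t\phi=\gamma\Phi$. For $|z|\le s_0$ the claim is
contained in \eqref{CN}. Let $|z|>s_0$ and $\lambda_0=s_0/|z|$. In $\Kcal$
we have $|z|\le s$, so $\lambda_0s\ge s_0$, and
\[
\Phi(s,z)=\lambda_0\Phi(\lambda_0s,\lambda_0z)
+\int_{\lambda_0}^1X(\lambda s,\lambda z)\,d\lambda .
\]
Since $[L_i,Y]=\gamma^{-2}L_i$, \eqref{sob} and \eqref{coer} yield
$|X|\lesssim\gamma^{-3/2}\Ccal_N$. Both terms on the right are therefore
$\lesssim|z|^{-1}\sum_ib_i(s/|z|)^{\mu_i}$.
\end{proof}

\section{An additional boost for the Klein-Gordon component}\label{s4}

\subsection{The bootstrap assumption}

We use the classical local theory for quasilinear wave systems
\cite[Chapter~6]{Hormander}. Data in $H^{N+1}\times H^N$ generate a unique
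local solution, supported in $\Kcal$. It can be continued, with the
regularity of its data, as long as its $C^2$ norm stays bounded and the
slices stay uniformly spacelike.

Until Section~\ref{s6} the data are smooth, and we assume on $[s_0,s_1]$
that
\begin{equation}\label{boot}
E_N(s):=\sum_{|K|\le N}\|Z^Kv\|_{\EKG}\le C_1\eps s^\delta .
\end{equation}
The letters $p\ge1$ and $\sigma\in(0,1/4]$ denote exponents that
{\sl depend only on $N$}. We increase $p$ and decrease $\sigma$ finitely
many times. The number $\delta$ is chosen small in terms of their final
values, and $\eps$ is chosen last. Implicit constants may depend on $C_1$
and $\delta$, but not on $s_1$.

\begin{lemma}[Preliminary bounds]\label{Lpre}
Under \eqref{boot}, one has for $|K|\le N$
\begin{equation}\label{pre1}
\|\gamma^{1/2}s^3Z^KF\|_{L^2_z}\lesssim\eps^2s^{2\delta},\qquad
\Ccal_N\lesssim\eps s^{2\delta},\qquad
\|\gamma^{-1}\del Z^Ku\|\lesssim\eps,
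\end{equation}
and for $|K|\le N-2$
\begin{equation}\label{pre2}
t\,|Z^Ku|\lesssim\eps(s/\gamma)^{2\delta},\qquad
|\del Z^Ku|\lesssim\eps\gamma t^{-3/2}
\le\eps\min(s^{-3/2},t^{-1}).
\end{equation}
In particular $\gamma^2|u|\lesssim\eps$, and Lemma~\ref{LKG} applies.
\end{lemma}

\begin{proof}
Consider a term $\del Z^{K_1}v\,\del Z^{K_2}v$ of $Z^KF$ with
$|K_2|\le|K_1|$. Apply the first inequality in \eqref{prod} with $i=N-|K_1|$
and $j=N-1-|K_2|$, noting that $i+j\ge N-1\ge2$. The terms coming from $v^2$
are treated in the same way. Hence
$\|\gamma^{1/2}Z^KF\|\lesssim s^{-3/2}E_N^2$, which is the first bound. The
second follows from \eqref{mult}, and the third from the standard energy
inequality for $\Box$. Lemma~\ref{Lray} and \eqref{sob} give \eqref{pre2}.
\end{proof}

\subsection{The gain of regularity}

\begin{proposition}\label{Pgain}
Under \eqref{boot}, $\|\gamma^{-1}Z^Kv\|\lesssim\eps s^{3\delta}$ for all
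$|K|\le N+1$.
\end{proposition}

\begin{proof}
In view of \eqref{boot}, only $\psi=L^Jv$ with $|J|=N+1$ has to be
considered. Let
$\widetilde\Qcal=-\del_\alpha g^{\alpha\beta}\del_\beta+c^2$ be the operator
in divergence form.

\step1{The equation for $\psi$}
We claim that $\widetilde\Qcal\psi=\del_\alpha f^\alpha+f$, with
\begin{equation}\label{ff}
\|f\|+\sum_\alpha\|f^\alpha\|\lesssim
\eps s^{-1}\|\gamma^{-1}\psi\|+\eps s^{-1+3\delta}.
\end{equation}
The difference
\[
(\widetilde\Qcal-\Qcal)\psi
=-\del_\beta(H^{\alpha\beta}\del_\alpha u\,\psi)
+H^{\alpha\beta}\del_\alpha\del_\beta u\,\psi
\]
has this form by \eqref{pre2}. By \eqref{comm}, $\Qcal\psi$ consists of
terms $L^{J_1}u\,\del^2L^{J_2}v$ with $j:=|J_1|\le N+1$ and
$|J_2|\le\min(N,N+1-j)$.

If $j=N+1$, we put the term in $f$. The second inequality in \eqref{sob}
gives $\gamma|\del^2v|\lesssim s^{-3/2}E_N$, so its norm is
$\lesssim s^{-1}\Ccal_NE_N$ by \eqref{CN}. If $j\le N$, we write it as
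\[
\del\big(L^{J_1}u\,\del L^{J_2}v\big)-\del L^{J_1}u\,\del L^{J_2}v .
\]
By \eqref{prod}, the last product has norm
\[
\lesssim s^{-1}\|\gamma^{-1}\del L^{J_1}u\|_{N-j}
\|\gamma^{-1}\del L^{J_2}v\|_{N-|J_2|}\lesssim\eps s^{-1}E_N .
\]
The norm of $L^{J_1}u\,\del L^{J_2}v$ is
$\lesssim\eps s^{-1+2\delta}E_N$ when $j\le1$, by \eqref{pre2}. When
$2\le j\le N$ it is
\[
\lesssim s^{-3/2}\|\gamma^{-1}L^{J_1}u\|_{N+1-j}\|\del L^{J_2}v\|_{j-2}
\lesssim s^{-1}\Ccal_NE_N .
\]
This proves \eqref{ff}.

\step2{Removing the data}
For $s\le s_0+1$ the coefficients of the boosts are bounded in $\Kcal$, so
$\|\psi\|\lesssim\eps$ there. Let $\chi(s)$ vanish near $s_0$ and equal $1$
for $s\ge s_0+1$. Then
\[
\widetilde\Qcal(\chi\psi)=\chi\widetilde\Qcal\psi
-2\del_\alpha(g^{\alpha\beta}\del_\beta\chi\,\psi)
+\del_\alpha(g^{\alpha\beta}\del_\beta\chi)\psi .
\]
Thus $\chi\psi$ satisfies an equation of the same form, with \eqref{ff}. We
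may therefore assume that $\psi,f,f^\alpha$ vanish near $\Hcal_{s_0}$.

\step3{Representation as a divergence}
Solve, with zero data, the linear equations
\[
\widetilde\Qcal\xi=f,\qquad
\widetilde\Qcal\xi^\alpha+(\del_\mu g^{\alpha\beta})\del_\beta\xi^\mu
=f^\alpha .
\]
The divergence of the second equation is
$\widetilde\Qcal(\del_\alpha\xi^\alpha)=\del_\alpha f^\alpha$. By
uniqueness, $\psi=\xi+\del_\alpha\xi^\alpha$. Consequently
\[
\|\gamma^{-1}\psi\|\lesssim
\mathcal X:=\Ebf[\xi]+\sum_\alpha\Ebf[\xi^\alpha].
\]
Since $\gamma|\del u|\lesssim\eps/s$, \eqref{en} and \eqref{ff} give
$\mathcal X'\lesssim\eps s^{-1}\mathcal X+\eps s^{-1+3\delta}$. Gronwall's
inequality concludes the proof.
\end{proof}

\section{Conformal hyperboloidal energy estimates}\label{s5}

\subsection{The equation along rays}

For $n\in\mathbb Z$ we write $f=\Ocal_n(\beta)$ if
\[
\|\gamma^{-p}f(s,\cdot)\|_{H^n(\RR^3_z)}\lesssim s^{p\delta}\beta .
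\]
These classes are preserved under multiplication by polynomials in
$z,\gamma,\gamma^{-1}$. The fields $L_i,T_\alpha,Y$ lower $n$ by one.
Products obey $H^2\cdot H^2\subset H^2$ and $H^1\cdot H^2\subset H^1$.

Put $w=s^{3/2}v$ and $U=su$. Proposition~\ref{Pgain} and \eqref{pre1} show
that
\begin{equation}\label{reg}
\begin{gathered}
s^{3/2}Z^Kv=\Ocal_{N+1-|K|}(\eps),\qquad
w=\Ocal_4(\eps),\quad w_s=\Ocal_3(\eps),\quad w_{ss}=\Ocal_2(\eps),\\
u=\Ocal_4(\eps s^{-1}),\qquad u_s=\Ocal_3(\eps s^{-2}).
\end{gathered}
\end{equation}
Define
\[
h=H^{\alpha\beta}\nu_\alpha\nu_\beta,\qquad
m=\tfrac12\big(P^{\alpha\beta}\nu_\alpha\nu_\beta+Rc^{-2}\big),\qquad
\widetilde m=m-Rc^{-2}.
\]
Since $\nu$ ranges over the unit hyperboloid, $m\equiv0$ if and only if
$\kappa=0$, and $h\equiv0$ if and only if $H=0$.

By \eqref{coord} and \eqref{reg},
\begin{gather*}
s^{3/2}\del_\alpha v=\nu_\alpha w_s+\Ocal_3(\eps/s),\qquad
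s^{3/2}\del_\alpha\del_\beta v=\nu_\alpha\nu_\beta w_{ss}+\Ocal_2(\eps/s),\\
-s^{3/2}\Box v=w_{ss}-s^{-2}\big(\LapH+\tfrac34\big)w .
\end{gather*}
The Klein-Gordon equation thus becomes
\begin{equation}\label{ode}
(1-hu)w_{ss}+c^2w=\Ocal_2(\eps s^{-2}).
\end{equation}
It follows that $\Ical=(1-hu)w_s^2+c^2w^2$ satisfies
$\del_s\Ical=\Ocal_2(\eps^2s^{-2})$. It also follows that
$\del_s(ww_s)=w_s^2-c^2w^2+\Ocal_2(\eps^2/s)$, whence
\begin{equation}\label{split}
s^3F=m\,\Ical+\widetilde m\,\del_s(ww_s)+\Ocal_2(\eps^2/s),\qquad
\Ical(s)=\Ical(s_1)+\Ocal_2(\eps^2/s).
\end{equation}

\subsection{Averaging the source}

\begin{proposition}\label{Pav}
Let $|K|\le N$ and $G=s^3Z^KF$. There is a function $\Gamma=\Gamma(z)$ with
$\|\Gamma\|_{L^2_z}\lesssim\kappa\eps^2$ and the following property. If
$\|\Psi\|_{L^2_z}\lesssim\eps s^{2\delta}$ and $D\Psi=\Ocal_{-1}(\eps)$,
then
\begin{equation}\label{av}
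\Big|\int_{s_0}^s\langle G-\Gamma,\Psi\rangle\,ds'\Big|
\lesssim\eps^3s^{1-\sigma},\qquad s\le s_1 .
\end{equation}
\end{proposition}

\begin{proof}
Consider those intervals $I_j=[j^2s_0,(j+1)^2s_0]$, $j\ge1$, that lie in
$[s_0,s_1]$. On $I_j$ we have $|I_j|\approx s^{1/2}$. A subscript $j$
denotes the mean over $I_j$, and bounds on such means are evaluated at
$s=j^2s_0$. We shall use the identity
\begin{equation}\label{divid}
s^3\del_\alpha f=\nu_\alpha\del_s(s^3f)+s^{-1}(T_\alpha-3\nu_\alpha)(s^3f).
\end{equation}

\step1{The means in a weak norm}
There is a function $G_*(z)$, which vanishes if $\kappa=0$, such that
\begin{equation}\label{weak}
G_j-G_*=\Ocal_{-N}(\eps^2s^{-1/2}).
\end{equation}
If $Z^K=L^J$, take $G_*=L^J(m\,\Ical(s_1))$, average \eqref{split} and apply
$L^J$. If $Z^K$ contains a translation, take $G_*=0$ and average
\eqref{divid} with $f=Z^{K'}F$, $|K'|<|K|$, using \eqref{pre1}.

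\step2{The means in a strong norm}
Write $Z^KF=\del_\alpha f^\alpha+f$, where
$f^\alpha=2P^{\alpha\beta}\del_\beta v\,Z^Kv$. The terms of order $N+1$
cancel in $f$. Hence $f$ and $f^\alpha$ are combinations of products
$Z^{K_1}v\,Z^{K_2}v$ with $|K_1|,|K_2|\le N$ and $|K_1|+|K_2|\le N+2$.

By \eqref{reg}, the two factors have regularity indices at least $1$, whose
sum is at least $N\ge3$. So $s^3f$ and $s^3f^\alpha$ are $\Ocal_1(\eps^2)$.
With $\widehat G=s^3f+\nu_\alpha\del_s(s^3f^\alpha)$, \eqref{divid} gives
\begin{equation}\label{strong}
G=\widehat G+\Ocal_0(\eps^2/s),\qquad
\int_{j^2s_0}^s\widehat G\,ds'=\Ocal_1(\eps^2s^{1/2})\quad(s\in I_j).
\end{equation}

\step3{Convergence of the means}
Let $j\le j'\le2j$. By \eqref{weak} and \eqref{strong}, the difference
$\widehat G_j-\widehat G_{j'}$ is both $\Ocal_{-N}(\eps^2s^{-1/2})$ and
$\Ocal_1(\eps^2)$. Interpolation yields
\[
G_j-G_{j'}=\Ocal_0\big(\eps^2s^{-1/(2N+2)}\big).
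\]
We remove the weight with \eqref{pre1} and H\"older's inequality
\begin{equation}\label{holder}
\|f\|_{L^2_z}\le\|\gamma^{-p}f\|_{L^2_z}^{1/(2p+1)}
\|\gamma^{1/2}f\|_{L^2_z}^{2p/(2p+1)} .
\end{equation}
The result is $\|G_j-G_{j'}\|_{L^2_z}\lesssim\eps^2s^{-\sigma}$. By dyadic
summation, this extends to all $j'\ge j$.

If $\kappa=1$, let $\Gamma$ be the last of the means, or $0$ if there is
none. If $\kappa=0$, then $G_*=0$, the same interpolation applies to $G_j$
itself, and we let $\Gamma=0$. Since $\|G_1\|_{L^2_z}\lesssim\eps^2$, in
both cases
\begin{equation}\label{Gam}
\|\Gamma\|_{L^2_z}\lesssim\kappa\eps^2,\qquad
\|G_j-\Gamma\|_{L^2_z}\lesssim\eps^2s^{-\sigma}.
\end{equation}

\step4{The oscillating part}
Let $\chi(z)$ be a standard cut-off, equal to $1$ for $|z|\le\Lambda$ and to
$0$ for $|z|\ge2\Lambda$. By \eqref{pre1},
\[
|\langle(1-\chi)(G-G_j),\Psi\rangle|\lesssim\eps^3\Lambda^{-1/2}s^{4\delta}.
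\]
In $\langle\chi(G-G_j),\Psi\rangle$ we may replace $G$ by $\widehat G$, with
an error $\lesssim\eps^3\Lambda^ps^{-1+(p+2)\delta}$. The primitive
\[
\Pi(s)=\int_{j^2s_0}^s(\widehat G-\widehat G_j)\,ds'
\]
is $\Ocal_1(\eps^2s^{1/2})$ and vanishes at both ends of $I_j$. Therefore
\[
\Big|\int_{I_j}\langle\chi(\widehat G-\widehat G_j),\Psi\rangle\,ds\Big|
=\Big|\int_{I_j}\langle\chi\Pi,\del_s\Psi\rangle\,ds\Big|
\lesssim|I_j|\,\eps^3\Lambda^{2p}s^{-1/2+2p\delta}.
\]

\step5{Conclusion}
Choose $\Lambda=(j^2s_0)^{1/(8p)}$. With \eqref{Gam}, the contribution of
$I_j$ to \eqref{av} is $\lesssim|I_j|\eps^3s^{-\sigma}$. A final incomplete
interval contributes $\lesssim\eps^3s^{1/2+4\delta}$. Summing over $j$
proves \eqref{av}.
\end{proof}

\subsection{The main estimate for the wave component}

\begin{proposition}\label{Pwave}
Under \eqref{boot}, the bound \eqref{b1} holds, and
\begin{equation}\label{sharp}
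\Ccal_N\lesssim\eps s^{-\sigma}+\kappa\eps^2,\qquad
|Z^Ku|\lesssim\eps t^{-1}(\gamma/s)^\sigma+\kappa\eps^2t^{-1}
\quad(|K|\le N-2).
\end{equation}
\end{proposition}

\begin{proof}
Let $\phi=Z^Ku$ with $|K|\le N$. By \eqref{coer} and \eqref{pre1}, both $X$
and $\gamma^{-1}D\Phi$ have $L^2_z$ norm $\lesssim\eps s^{2\delta}$. By
\eqref{waveH}, their $D$-derivatives are $\Ocal_{-1}(\eps)$. Both are thus
admissible in Proposition~\ref{Pav}.

\step1{Conformal energy}
Put $y(s)=\sup_{s'\le s}(s')^{1/2}\Ccal[\phi](s')$. The first identity in
\eqref{mult} gives
\[
y^2\lesssim\eps^2s^{1-\sigma}+\kappa\eps^2s^{1/2}y .
\]
After halving $\sigma$, this is the bound on $\Ccal_N$. The pointwise bound
follows from Lemma~\ref{Lray}.

\step2{Scaling energy}
The second identity in \eqref{mult} reads
\[
\Scal[\phi]^2\Big|_{s_0}^s
=2\int_{s_0}^s\langle G-\Gamma,\gamma^{-1}D\Phi\rangle\frac{ds'}{s'}
+2\langle\Gamma,\gamma^{-1}\Phi\rangle\Big|_{s_0}^s .
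\]
The integral is $O(\eps^3)$, by \eqref{av} and an integration by parts in
$s'$. The last term is $O(\eps^3)$ by Step~1 and \eqref{coer}. Hence
$\Scal[\phi]\lesssim\eps$, and \eqref{combine} gives \eqref{b1}.
\end{proof}

\section{Upper bounds for the wave-Klein-Gordon model}\label{s6}

This section completes the proof of Theorem~\ref{T1}.

\subsection{Closing the bootstrap argument}

Apply \eqref{en} to $Z^Kv$ with $|K|\le N$. The term containing $\del u$ is
$\lesssim\eps s^{-1}E_N$ by \eqref{pre2}. The terms \eqref{comm} with
$|K_1|\le1$ obey the same bound, since $\gamma|Z^{K_1}u|\lesssim\eps/s$ by
\eqref{sharp}. For $j=|K_1|\ge2$, \eqref{prod}, \eqref{CN} and \eqref{sharp}
give
\[
\|Z^{K_1}u\,\del^2Z^{K_2}v\|\lesssim
s^{-3/2}\|\gamma^{-1}Z^{K_1}u\|_{N+1-j}\|\del^2Z^{K_2}v\|_{j-2}
\lesssim\eps s^{-1}E_N .
\]
By Gronwall's inequality, $E_N\le C_0\eps s^{C\eps}$. The constant $C_0$
comes from the data and from the equivalence of norms in Lemma~\ref{LKG}, so
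it does not depend on $C_1$. Taking $C_1=2C_0$ and $C\eps\le\delta$ improves
\eqref{boot}. The solution is therefore global and satisfies \eqref{b1},
\eqref{b3} and the first part of \eqref{b4}.

Data in $H^{N+1}\times H^N$ are handled by mollification, weak compactness
and local uniqueness. The norm bounds of Sections~\ref{s4} and~\ref{s5},
including Proposition~\ref{Pgain}, pass to the limit, as do those proved
next. In particular \eqref{reg}--\eqref{split} hold for these solutions.

\subsection{Logarithmic bounds}

\paragraph{Below top order.}
Let $\Ecal_k$ be the sum of $\Ebf[Z^Kv]$ over $|K|\le N-1$ and rank at most
$k$, with $\Ecal_{-1}=0$. In \eqref{en} and \eqref{comm} we now have
$\|\del Z^Kv\|+\|\del^2Z^{K_2}v\|\lesssim E_N$. By \eqref{pre2}, the term
containing $\del u$ is $\lesssim\eps s^{-3/2}E_N$. So are the terms in which
$K_1$ contains a translation.

In the remaining terms $K_2$ has rank at most $k-1$. If $|K_1|\le N-2$,
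\eqref{sharp} bounds them by
\[
\eps s^{-1-\sigma}E_N+\kappa\eps^2s^{-1}\|\gamma^{-1}\del^2Z^{K_2}v\| .
\]
If $|K_1|=N-1$, then $K_2$ is empty. By \eqref{CN} the term is
$\lesssim s^{-1}\Ccal_N\|\del^2v\|$, and $\|\del^2v\|\lesssim\Ecal_0$
because $N-1\ge2$. Altogether,
\begin{equation}\label{hier}
\Ecal_k'\lesssim\eps^2s^{-1-\sigma+\delta}+\kappa\eps^2s^{-1}\Ecal_{k-1}.
\end{equation}
Induction on $k$ gives \eqref{b2}.

\paragraph{Top order in the null case.}
If $H=\ell\eta$, then $(-\Box+V)v=0$ with $V=c^2/(1+\ell u)$. We use the
flat energy with $V$ in place of $c^2$. Its derivative is
$\lesssim\|(-\Box+V)\psi\|+\eps s^{-3/2}\|\psi\|$. Define $\Ecal_k$ with
this energy and with $|K|\le N$.

By \eqref{CN}, all derivatives of $u$ of order at most $N-1$ are bounded.
The chain rule thus bounds $|(-\Box+V)Z^Kv|$ by a sum of terms
$|Z^{K_1}u||Z^{K_2}v|$, with $j=|K_1|\ge1$ and $j+|K_2|\le N$. In each of
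them either $K_1$ contains a translation or $K_2$ has rank at most $k-j$. By
\eqref{prod}, the norm of such a term is
\[
\lesssim s^{-3/2}\|\gamma^{-1}Z^{K_1}u\|_{N+1-j}\|Z^{K_2}v\|_{j-1}.
\]
This is $\lesssim\eps s^{-3/2}E_N$ in the first case and
$\lesssim s^{-1}\Ccal_N\Ecal_{k-1}$ in the second. So \eqref{hier} holds
again.

\subsection{Pointwise decay of the Klein-Gordon component}

Let $\psi=\del^Iv$ with $|I|\le N-3$, and set $W=s^{3/2}\psi$ and
$\Ical_W=(1-hu)W_s^2+c^2W^2$. By \eqref{comm}, \eqref{pre2} and \eqref{sob},
\[
|\Qcal\psi|\lesssim\eps^2\gamma t^{-3}s^\delta .
\]
From \eqref{trade}, \eqref{sob} and the identity
$\del_s=\gamma^{-1}\del_t+s^{-1}Y$ we then obtain
$|\psi|+|\del_s\psi|\lesssim\eps s^\delta\gamma^{-1}t^{-3/2}$. Hence
\[
\Ical_W\lesssim\eps^2s^{2\delta}\gamma^{-5},
\]
which is $\lesssim\eps^2\gamma^{-3}$ for $s\le s_0\gamma^{1/\delta}$.

The function $W$ has the regularity stated for $w$ in \eqref{reg}. It
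therefore satisfies \eqref{ode} with the additional source
$s^{3/2}\Qcal\psi$, and
$|\del_s\Ical_W|\lesssim\eps^2\gamma^ps^{-5/4}$ pointwise. The integral of
this bound over $s\ge s_0\gamma^{1/\delta}$ is $\lesssim\eps^2\gamma^{-3}$
for small $\delta$. Thus $|W|\lesssim\eps\gamma^{-3/2}$ for all $s$, which
is the second part of \eqref{b4}. \qed

\section{Optimality of the energy bounds}\label{s7}

\subsection{Asymptotic profiles}

The form of the next expansions is that of \cite{CL}. We derive them at the
present regularity. The proof that $A\not\equiv0$ runs the energy inequality
backward, an idea also used in \cite{MWZ}. Set
\[
\zeta=w_s+icw,\qquad \Omega=c\big(1+\tfrac12hu\big),\qquad
\Theta=\int_{s_0}^s\Omega\,ds' .
\]

\begin{proposition}\label{Pprof}
There are $A\in C^2(\RR^3;\mathbb C)$ and $U_\infty\in C^2(\RR^3)$ such
that, as $s\to\infty$,
\[
e^{-i\Theta}\zeta\to A\ \text{ in }L^2_{\rm loc},\qquad
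U\to U_\infty\ \text{ in }C^2_{\rm loc}.
\]
They satisfy
\begin{equation}\label{ell}
-(\LapH+1)U_\infty=m|A|^2\in L^1(\RR^3,dz).
\end{equation}
If $v\not\equiv0$, then $A\not\equiv0$.
\end{proposition}

\begin{proof}
Let $B\subset\RR^3_z$ be any ball. By \eqref{sharp}, $U$ is bounded in
$H^4(B)$ and $DU$ in $H^3(B)$.

\step1{The amplitude}
By \eqref{ode} and \eqref{reg},
$(\del_s-i\Omega)(w_s+i\Omega w)=\Ocal_2(\eps s^{-2})$. Since $\Theta$ is
real, there is a function $A(z)$ with
\begin{equation}\label{asym}
\zeta=Ae^{i\Theta}+\Ocal_0(\eps/s).
\end{equation}
To obtain its regularity, consider
\[
A_s=c\,e^{-i\Theta(s)}\big(w(s+\tfrac\pi{2c})+iw(s)\big).
\]
On $B$ we have $\Theta(s+\frac\pi{2c})=\Theta(s)+\frac\pi2+O(1/s)$. Hence
\eqref{asym} gives $\|A_s-A\|_{L^2(B)}=O(s^{-1/2})$. Also
$\|A_s\|_{H^4(B)}=O(s^{4\delta})$, by Proposition~\ref{Pgain} and because
$\Theta-cs=O(\log s)$ in $H^4(B)$. By interpolation, $(A_{2^j})$ is a Cauchy
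sequence in $H^{15/4}(B)\subset C^2(\overline B)$.

\step2{The amplitude is nonzero}
Suppose that $A\equiv0$. Then $s^{3/2}v$ and $s^{3/2}\del v$ are
$\Ocal_0(\eps/s)$. By \eqref{trade} we also have
$\|\gamma v\|+\|\del v\|\lesssim\eps s^\delta$, and
$\|\delu v\|\le s^{-1}\|v\|_1$. Inequality \eqref{holder} now gives
$\Ebf[v]\lesssim\eps s^{-\sigma}$. On the other hand, \eqref{en} gives
$\Ebf[v](s)\ge(s/s_0)^{-C\eps}\Ebf[v](s_0)$. Since $C\eps<\sigma$, we
conclude that $v\equiv0$.

\step3{The wave profile}
Extend $u$ and $F$ by zero to $\RR^{3+1}$, and set
$u_\lambda=\lambda u(\lambda\,\cdot)$ and
$F_\lambda=\lambda^3F(\lambda\,\cdot)$. Then $-\Box u-F$ is a compactly
supported distribution, so $-\Box u_\lambda-F_\lambda\to0$ as
$\lambda\to\infty$.

By \eqref{split} and \eqref{asym}, $F_\lambda\to s^{-3}m|A|^2$ in the sense
of distributions in $\{t>r\}$. By \eqref{b2} with $k=0$, the function
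$s^3F$ is bounded in $L^1(dz)$. This has two consequences. First,
$m|A|^2\in L^1(dz)$. Second, since $dt\,dx=s^3\gamma^{-1}ds\,dz$, the mass
of $F_\lambda$ in the part of a bounded set where $\gamma\ge\Lambda$ or
$s\le1/\Lambda$ is $O(1/\Lambda)$, uniformly in $\lambda$. The convergence
therefore holds in $\mathcal D'(\RR^{3+1})$.

All supports lie in $\{t\ge r\}$, so convolution with the forward
fundamental solution shows that $u_\lambda$ converges. Being a limit of
dilations, the limit is homogeneous of degree $-1$; we write it as
$U_\infty(z)/s$. The bounds on $U$ and $DU$, together with the
Arzel\`a--Ascoli theorem, give $U\to U_\infty$ in $C^2_{\rm loc}$. Finally,
\eqref{ell} follows from \eqref{waveH}.
\end{proof}

\subsection{Growth of every nontrivial solution}

The following lemma, proved in Appendix~\ref{app}, shows that the phase
shift cannot be locally constant throughout the set where $A\ne0$.

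\begin{lemma}[Rigidity]\label{Lrig}
Assume $H\ne0$ and $\kappa=1$. If $A,U_\infty\in C^2$ satisfy \eqref{ell}
and $A\not\equiv0$, then $A\,\nabla_z(hU_\infty)\not\equiv0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T2}]
The function $m$ is analytic and nonzero, so $m|A|^2\not\equiv0$ and
$U_\infty\not\equiv0$. The first assertion follows from
$\|u\|_{\EW^a}\ge a\,s^{a-1/2}\|\gamma^{-1}U\|_{L^2_z}$.

Now let $H\ne0$ and $\theta=\frac c2hU_\infty$. Then
$\nabla_z\Theta/\log s\to\nabla_z\theta$ locally uniformly. Hence, in the
sense of distributions,
\[
\frac{e^{-i\Theta}\nabla_z\zeta}{\log s}
=\frac{\nabla_z(e^{-i\Theta}\zeta)}{\log s}
+ie^{-i\Theta}\zeta\,\frac{\nabla_z\Theta}{\log s}
\longrightarrow iA\nabla_z\theta .
\]
By Lemma~\ref{Lrig}, there is a ball $B$ with
$\liminf\|\zeta\|_{H^1(B)}/\log s>0$. Since $\zeta$ is bounded in $L^2(B)$,
we conclude from
\[
\|\zeta\|_{H^1(B)}^k\le C_B\|\zeta\|_{L^2(B)}^{k-1}\|\zeta\|_{H^k(B)},\qquad
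\|\zeta\|_{H^k(B)}\le C_B\sum_{|J|\le k}\|L^Jv\|_{\EKG}.\qedhere
\]
\end{proof}

\subsection{Power growth at top order}

A free wave of size $\eps$ can make neighboring light cones converge at the
rate $r^{-c\eps}$, as in Alinhac's example \cite{Alinhac}. We place
Klein-Gordon wave packets of very high frequency on these cones. Below,
$C_S$ denotes a constant that may depend on $S$ and $\eps$, but not on the
frequency or on the particular solution.

Let $\omega=x/r$. Since $H$ is not a multiple of $\eta$, the function
$H_0(\omega)=H^{\alpha\beta}\del_\alpha q\,\del_\beta q$ is not identically
zero. Fix $1<q_*<q^*<s_0$. Choose $b\in C_c^\infty((1,s_0))$ and a nonzero
$\chi\in C^\infty(S^2)$ such that
\[
b(q_*)=0,\qquad b'(q_*)H_0>0\ \text{ on }\operatorname{supp}\chi .
\]
The function $u^0=\eps\,b(q)/r$ is a smooth free wave in $\{s\ge s_0\}$, so
$(u^0,0)$ solves \eqref{main}. We normalize $b$ so that its data have size
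$\eps/2$. The next lemma is proved in Appendix~\ref{app}.

\begin{lemma}[Domain of dependence]\label{Ldom}
Given $d>0$ and $S>s_0$, there is $d'>0$ with the following property.
Suppose that two sets of data of size $\eps$ agree for $q\le q_*+d$, and
agree with those of $(u^0,0)$ for $q\le q_*$. Then the corresponding
solutions agree in $\{q\le q_*+d',\ s_0\le s\le S\}$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T3}]
Fix a nonzero $f\in C_c^\infty((1,2))$. In $\{q<q^*,\,s\ge s_0\}$, where $r$
is bounded below, define
\[
\mu=r^{\eps b'(q_*)H_0(\omega)/2},\qquad \varphi=(q-q_*)\mu,\qquad
v^\lambda=\eps\lambda^{-N-1/2}\,\frac{\chi(\omega)}{r\mu}\,f(\lambda\varphi).
\]
For large $\lambda$, we extend $v^\lambda$ smoothly by zero. For $s\le S$ it
is supported where $0<q-q_*\le C_S/\lambda$. Its data are $O(\eps)$ in
$H^{N+1}\times H^N$, uniformly in $\lambda$, and we normalize $\chi$ so that
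they have size $\eps/4$. Their $\EKG$ norm is $O(\lambda^{-N})$.

\step1{The approximate solution}
Let $g_0=\eta+u^0H$, and let $\Qcal_0$ be the corresponding operator. Modulo
$O((q-q_*)^2)$,
\[
\eta(d\varphi,d\varphi)=-2(q-q_*)\mu\,\del_r\mu,\qquad
u^0H(d\varphi,d\varphi)=\eps b'(q_*)H_0\,(q-q_*)\mu^2/r .
\]
These cancel, so $g_0(d\varphi,d\varphi)=O((q-q_*)^2)$.

Set $\mathfrak a=\chi/(r\mu)$. The coefficient of $\lambda f'$ in
$g_0^{\alpha\beta}\del_\alpha\del_\beta(\mathfrak af(\lambda\varphi))$ is
$2g_0(d\varphi,d\mathfrak a)
+\mathfrak a\,g_0^{\alpha\beta}\del_\alpha\del_\beta\varphi$. On the cone
$q=q_*$ we have $g_0=\eta$ and $\varphi=0$, so there it equals
\[
\Box(\mathfrak a\varphi)=\Box\big((q-q_*)\chi/r\big)
=(q-q_*)r^{-3}\Delta_{S^2}\chi=0 .
\]
Consequently $|\Qcal_0v^\lambda|\le C_S\lambda^{-N-1/2}$ and
$\|\Qcal_0v^\lambda\|\le C_S\lambda^{-N-1}$ for $s\le S$.

\step2{Comparison with a true solution}
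Let $0<\beta\le1$. Let $(u,v)$ have data of size $\eps$, those of $u$ being
the data of $u^0$, and assume that
\begin{equation}\label{close}
\|v-\beta v^\lambda\|_{\EKG}\lesssim\lambda^{-N-1}\quad\text{at }s=s_0 .
\end{equation}
For $s\le S$, \eqref{en} gives $\Ebf[v]\le C_S\lambda^{-N}$. Since $v$ and
$\del v$ are bounded, $\|F\|\le C_S\lambda^{-N}$, and thus
$\|u-u^0\|\le C_S\lambda^{-N}$. Now
\[
\Qcal(v-\beta v^\lambda)=-\beta\Qcal_0v^\lambda
+\beta(u-u^0)H^{\alpha\alpha'}\del_\alpha\del_{\alpha'}v^\lambda,
\qquad|\del^2v^\lambda|\le C_S\lambda^{-N+3/2}.
\]
Applying \eqref{en} again, we find
$\Ebf[v-\beta v^\lambda]\le C_S\lambda^{-N-1}$ for $s\le S$.

\step3{Growth of one packet}
Let $\varrho=S^2/(8s_0)$ and
$\mathcal R=\operatorname{supp}v^\lambda\cap\{\varrho\le r\le2\varrho\}$.
For large $S$, the set $\mathcal R$ lies in $\{s_0<s<S\}$. Integrating first
in $t$, we obtain, for some $c_1>0$ and independently of $\lambda$,
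\[
\iint_{\mathcal R}|\del_t^{N+1}v^\lambda|^2dt\,dx
=\eps^2\|f^{(N+1)}\|_{L^2}^2
\int_{\varrho\le r\le2\varrho}\chi^2\mu^{2N-1}\frac{dx}{r^2}
\gtrsim\eps^2S^{2+4c_1\eps}.
\]
After $N$ integrations by parts in $t$, Step~2 gives
\[
\Big|\iint_{\mathcal R}\del_t^{N+1}(v-\beta v^\lambda)\,
\del_t^{N+1}v^\lambda\,dt\,dx\Big|\le C_S\lambda^{-N-1}\lambda^N .
\]
By the Cauchy--Schwarz inequality, for $\lambda\ge\lambda(S,\beta,\eps)$,
\begin{equation}\label{one}
\iint_{\mathcal R}|\del_t^{N+1}v|^2dt\,dx
\gtrsim\beta^2\eps^2S^{2+4c_1\eps}.
\end{equation}

\step4{Superposition}
Let $S_j=e^jS_0$, with $S_0$ large. We give $u$ the data of $u^0$, and $v$
those of $\sum_{j\ge1}j^{-2}v^{\lambda_j}$. These data have size $\eps$. Let
$(u^{(j)},v^{(j)})$ be the solution obtained by omitting the first $j-1$
packets. The frequencies are chosen inductively, so large that:
\begin{itemize}
\item $\lambda_j\ge\lambda_{j-1}^2$ and
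$\lambda_j\ge\lambda(S_j,j^{-2},\eps)$;
\item the set $\mathcal R_j$ associated with $(S_j,\lambda_j)$ lies in
$\{q\le q_*+d'\}$, where $d'$ is given by Lemma~\ref{Ldom} for $S=S_j$ and
for some $d>0$ such that the data of the first $j-1$ packets vanish when
$q\le q_*+d$.
\end{itemize}
By the first condition, $v^{(j)}$ satisfies \eqref{close}, hence
\eqref{one}, with $\lambda=\lambda_j$ and $\beta=j^{-2}$. By the second,
$v=v^{(j)}$ on $\mathcal R_j$. Since $dt\,dx=\gamma^{-1}ds\,dx$ and
$\gamma\le s$,
\[
j^{-4}\eps^2S_j^{2+4c_1\eps}\lesssim
\int_{s_0}^{S_j}s\,\|\del_t^Nv\|_{\EKG}^2\,ds
\le S_j^2\sup_{s\le S_j}\|\del_t^Nv\|_{\EKG}^2 .
\]
As $j^{-2}S_j^{c_1\eps}\to\infty$, the theorem follows.
\end{proof}

\appendix
\section{Proofs of the auxiliary lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{Lsob}]
Cover $\Hcal_s$ by the ball $\{r\le s\}$ and dyadic annuli. On each piece
$t$ is comparable to a constant $T$. After rescaling $x$ by $T$, the boosts
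become coordinate derivatives multiplied by a smooth factor comparable to
$1$. On the rescaled pieces we use $H^2\subset L^\infty$, Agmon's inequality
$\|f\|_{L^\infty}^2\lesssim\|f\|_{H^1}\|f\|_{H^2}$, and
$H^i\cdot H^j\subset L^2$. The first two give \eqref{sob}. The third gives
$\|t^{3/2}f_1f_2\|\lesssim\|f_1\|_i\|f_2\|_j$. This implies \eqref{prod},
because $t^{3/2}\gamma^{-1}=s^{3/2}\gamma^{1/2}$ and
$t^{3/2}\gamma^{-2}\ge s$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LKG}]
We have
\[
2\del_t\psi\,\Qcal\psi=
\del_t\big(g^{\alpha\beta}\del_\alpha\psi\del_\beta\psi+c^2\psi^2\big)
-2\del_\alpha\big(g^{\alpha\beta}\del_\beta\psi\,\del_t\psi\big)
+O(|\del u||\del\psi|^2).
\]
Let $\Ebf[\psi]^2$ be the flux through $\Hcal_s$. Its density with respect
to $dx$ is
\[
\gamma^{-2}|\del_t\psi|^2+|\delu\psi|^2+c^2\psi^2+O(|u||\del\psi|^2).
\]
Since $dt\,dx=\gamma^{-1}ds\,dx$, we obtain \eqref{en}. For \eqref{trade},
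use $t\ge\gamma^2$ and
\[
\Box=-\gamma^{-2}\del_t^2
+t^{-1}\sum_i\big(L_i\del_i-t^{-1}x^iL_i\del_t\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Lrig}]
Suppose that $A\nabla_z(hU_\infty)\equiv0$.

\step1{An algebraic identity}
On $\mathbb H^3$ we have $\LapH\nu_\alpha=3\nu_\alpha$ and
$\nabla_{\mathbb H}\nu_\alpha\cdot\nabla_{\mathbb H}\nu_\beta
=\eta_{\alpha\beta}+\nu_\alpha\nu_\beta$. A direct computation gives
\[
h^3(\LapH+1)h^{-1}=\mathfrak p:=
h^2-2h\,\eta_{\alpha\beta}H^{\alpha\beta}+8\,\eta(H\nu,H\nu).
\]
On each component of $\{A\ne0\}$ the function $hU_\infty$ equals a constant
$\beta$. Since $\{h\neq0\}$ is dense, \eqref{ell} gives on that component
\begin{equation}\label{alg}
h^3m|A|^2=-\beta\,\mathfrak p .
\end{equation}
Choose $z_0$ at which $hmA\ne0$, and let $\beta$ be the constant of its
component. Then $\beta\,\mathfrak p(z_0)\ne0$.

\step2{Continuation across the zeros of $A$}
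Consider a geodesic ray from $z_0$, with arclength $\rho$. Along it, $\nu$
is a combination of $e^{\pm\rho}$. So $e^{4\rho}\mathfrak p$ is a nonzero
polynomial of degree at most $4$ in $e^{2\rho}$, and the zeros of
$\mathfrak p$ have order at most $4$.

Suppose that \eqref{alg} holds on a maximal interval $[0,\rho_*]$ with
$\rho_*<\infty$. Then $|A|^2\gtrsim|\rho-\rho_*|^4$ just to the left of
$\rho_*$. Since $A\in C^2$, it follows that
\[
A=(\rho-\rho_*)^j(A_0+o(1))\quad\text{as }\rho\to\rho_*,
\qquad A_0\ne0,\quad j\le2 .
\]
In particular $A\ne0$ just to the right of $\rho_*$, where \eqref{alg} holds
with some constant $\beta'$. The functions $h^3m$ and $\mathfrak p$ are
analytic and not identically zero on the ray. Hence, on both sides of
$\rho_*$,
\[
h^3m|A|^2/\mathfrak p=(\rho-\rho_*)^l(b_0+o(1)),\qquad
l\in\mathbb Z,\quad b_0\ne0 .
\]
The left side forces $l=0$ and $b_0=-\beta$. Thus $\beta'=\beta$, contrary
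to maximality. So \eqref{alg} holds on all of $\mathbb H^3$.

\step3{Behavior at infinity}
If $H$ is a multiple of $\eta$, then $h$ is constant and $\mathfrak p=h^2$,
so $m|A|^2$ is a nonzero constant. Otherwise, $|h|\approx|z|^2$ and
$\mathfrak p=h^2+O(|z|^2)$ for large $z$ in some open cone. In that cone
$|m||A|^2\approx|z|^{-2}$. Both cases contradict $m|A|^2\in L^1(\RR^3)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{Ldom}]
The difference of two $C^2$ solutions satisfies a homogeneous linear system,
with principal parts $\eta$ and $g$, where $g$ is the metric of either
solution. By the usual energy argument, it vanishes in any bounded region
whose past boundary carries zero data and whose future boundary is spacelike
or null for both metrics.

The cone $q=q_*$ is null for $\eta$, and also for $\eta+u^0H$, since $u^0$
vanishes on it. Both solutions therefore equal $(u^0,0)$ for $q\le q_*$. In
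particular $|u|\le C_S|q-q_*|$ for $s\le S$.

Let $\vartheta=(q-q_*)e^{Mt}$. For $0<q-q_*\le1/M$,
\[
\eta(d\vartheta,d\vartheta)\le-2M(q-q_*)e^{2Mt},\qquad
|uH(d\vartheta,d\vartheta)|\le C_S(q-q_*)e^{2Mt}.
\]
Take $M\geq C_S$ and $d_1=\min(d,1/M,q^*-q_*)$. The hypersurface
$\vartheta=d_1$ is then spacelike for both metrics, so the solutions agree
in $\{\vartheta\le d_1,\ s\le S\}$. Since $t\le S^2$ in
$\Kcal\cap\{s\le S\}$, we may take $d'=d_1e^{-MS^2}$.
\end{proof}

\end{document}
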